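\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\A}{\mathscr A}

\begin{document}

\title{Component Tableaux by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Let $B\subset P$ be a Borel and a parabolic subgroup of $SL(n)$, let $\mathfrak m$ be the nilradical of the Lie algebra of $P$, and let $\mathscr N\subset\mathfrak m$ be the common zero set of the non-constant semi-invariants. To each component tableau Fittouhi and Joseph attached a subalgebra $\mathfrak u\subset\mathfrak m$ and a Weierstrass section. They proved that $\overline{B.\mathfrak u}$ is an irreducible component of $\mathscr N$ of the expected dimension, and that distinct tableaux give distinct components.

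A short proof of this theorem is given here. Gaussian elimination assigns a tableau to every element of $\mathfrak m$. The elements with a given tableau form a set whose codimension is the number of rows descended by the entries of that tableau. Each generating semi-invariant needs a descent of its own in order to vanish, and the component tableaux are those with no descent to spare. The same count shows that every component is obtained, a result recently given by Fittouhi by other means.

\section{Introduction}\label{1}

We write $\mathbb C$ for an algebraically closed field of characteristic zero. Intervals such as $[a,b]$ and $]a,b]$ consist of integers, a reversed bracket omitting the end-point. A component always means an irreducible component.

\subsection{The Nilfibre}\label{1.1}

Let $B$ be the group of upper triangular matrices in $G=SL(n)$ and let $P\supset B$ be a parabolic subgroup, with derived group $P'$. It acts by conjugation on the nilradical $\mathfrak m$ of its Lie algebra. The algebra $\mathscr I=\mathbb C[\mathfrak m]^{P'}$ is generated by $\mathbf g$ explicit polynomials, the Benlolo-Sanderson invariants (\ref{2.3}). Their common zero set $\mathscr N$ is the nilfibre. The problem is to find its components.

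\subsection{Weierstrass Sections}\label{1.2}

An affine subspace $e+V\subset\mathfrak m$ is a Weierstrass section if restriction of functions is an isomorphism from $\mathscr I$ onto $\mathbb C[e+V]$. It is associated to a component of $\mathscr N$ if $e$ lies in that component.

\subsection{Earlier Work}\label{1.3}

Fittouhi and Joseph constructed a Weierstrass section in \cite{FJ1} and a corresponding component in \cite{FJ2}. In \cite{FJ4} they recovered the section from a single tableau. In \cite{FJ5} this tableau became one of a family, the component tableaux. Each of these determines a sum $e$ of root vectors labelled by $1$, a space $V$ spanned by root vectors labelled by $\ast$, and a space $\mathfrak u$ spanned by the root vectors which are not ``excluded''. We define all of these in Sections \ref{3} and \ref{4}.

Whether every component arises in this way was left open in \cite{FJ5}. Reverse tableaux were introduced for that purpose in \cite{FJ6}, and Fittouhi \cite{F} gave a proof based on them and on a factorisation of the invariants. Both papers build on the theorem of \cite{FJ5}.

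\subsection{Main Results}\label{1.4}

\begin{thm}
Let $e,V,\mathfrak u$ be attached to a component tableau and set $\mathscr C=\overline{B.\mathfrak u}$.
\begin{itemize}
\item[(i)] $\mathfrak u$ is a subalgebra of $\mathfrak m$ and $\mathscr C$ is $P$ stable. Every root vector labelled by $\ast$ is excluded, and none labelled by $1$ is. In particular $e\in\mathscr C$ and $V\cap\mathfrak u=0$.
\item[(ii)] $\mathscr C\subset\mathscr N$.
\item[(iii)] $e+V$ is a Weierstrass section. Up to sign, the Benlolo-Sanderson invariants restrict to the co-ordinates labelled by $\ast$.
\item[(iv)] $\mathscr C$ is a component of $\mathscr N$, of dimension $\dim\mathfrak m-\mathbf g$.
\item[(v)] Distinct component tableaux give distinct components.
\item[(vi)] Every component of $\mathscr N$ is so obtained.
\end{itemize}
\end{thm}

Parts (i)--(v) form the main theorem of \cite{FJ5}, and (vi) is that of \cite{F}. They are proved in \ref{4.3}, \ref{4.4}, \ref{5.2}, \ref{6.3}, \ref{7.1} and \ref{7.2} respectively. Apart from standard dimension theory, the only result quoted in the proof is the description of the generators of $\mathscr I$, which is also the starting point of \cite{FJ5}.

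\subsection{The Method}\label{1.5}

We enlarge the family of component tableaux to one which indexes a partition of all of $\mathfrak m$. The tableau of $x\in\mathfrak m$ records the pivots found when $x$ is brought to echelon form, one block at a time. The codimension of each piece is then read off from its tableau, and Krull's theorem gives (iv)--(vi) together.

This replaces the covering, tangent space and intersection arguments of \cite[Sect.~6]{FJ5}, the exchange lemma and partial linearity of \cite[Sect.~7]{FJ5}, and the reverse tableaux of \cite{FJ6,F}.

\subsection{Comments}\label{1.6}

The component tableaux, their labels and the excluded roots are due to Fittouhi and Joseph. Two further ideas of theirs are used, with new and complete proofs. Our proof of (ii) carries out the degree count of \cite[4.3]{FJ5} column by column, which removes the need for an auxiliary tableau. Our proof of (iii) isolates a single monomial in each invariant, as in \cite[5.2]{FJ5}.

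Partitioning a variety by successive Schubert conditions is a classical device, used for Springer fibres by Spaltenstein \cite{S1}. The pairing of basis vectors by pivots is the one familiar from persistent homology \cite{ZC}. To our knowledge neither has been applied to $\mathscr N$ before.

\section{Columns and Invariants}\label{2}

\subsection{Columns}\label{2.1}

Let $(c_1,\ldots,c_k)$ be the sizes of the Levi blocks of $P$. The tableau $\mathscr T$ has columns $C_1,\ldots,C_k$ of heights $c_1,\ldots,c_k$, with rows numbered from the top. It is filled with $1,\ldots,n$, down each column in turn from left to right. For any column $C$ we write $C^{\leq s}$ for its part in the first $s$ rows and $C^{>s}$ for the rest.

Let $v_1,\ldots,v_n$ be the standard basis of $\mathbb C^n$. Let $M_r$ be spanned by the $v_j$ with $j\in C_r$, and set $F_r=M_1\oplus\cdots\oplus M_r$, $F_0=0$. Then $P$ is the stabiliser of the $F_r$, and $\mathfrak m$ consists of the $x$ with $xF_r\subset F_{r-1}$ for all $r$.

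A \emph{line} $\ell_{i,j}$ starts at an entry $i$ of $\mathscr T$ and ends at an entry $j$ of a later column. The corresponding matrix units $x_{i,j}$ are the root vectors of $\mathfrak m$. The dual co-ordinates are denoted by $x^*_{i,j}$.

\subsection{The Reading Order}\label{2.2}

Write $i\prec j$ if $i$ lies in an earlier column of $\mathscr T$ than $j$, or below $j$ in the same column. Let $U_i$ be the span of the $v_{i'}$ with $i'\prec i$. These spaces, together with $\mathbb C^n$, form a complete flag refining the $F_r$.

\subsection{The Benlolo-Sanderson Invariants}\label{2.3}

A \emph{pair of height} $s$ is a pair of indices $a<b$ such that $c_a=c_b=s$ and $c_l\neq s$ for $l\in\,]a,b[$. The columns $C_a,C_b$ are then called neighbouring. Let $\mathbf g$ be the total number of pairs.

Given such a pair and $x\in\mathfrak m$, form the minor of $\lambda\Id+x$ with row set $C_a\cup\cdots\cup C_{b-1}$ and column set $C_{a+1}\cup\cdots\cup C_b$. Let $I_{a,b}(x)$ be the coefficient in this minor of $\lambda^N$, where $N=\sum_{a<l<b}\max(c_l-s,0)$. We quote the following from \cite{BS,JM}; see also \cite{FJ1}.

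\begin{thm}
The $\mathbf g$ polynomials $I_{a,b}$ are $P$ semi-invariant and generate $\mathscr I$.
\end{thm}

\subsection{Networks}\label{2.4}

A path is a concatenation of lines. A \emph{network} for the pair $(a,b)$ of height $s$ is a set of $s$ disjoint paths from $C_a$ to $C_b$ which together pass through exactly $\min(s,c_l)$ entries of $C_l$, for every $l\in[a,b]$. Its monomial is the product of the $x^*_{i,j}$ over its lines. The following expansion is also noted in \cite[4.3.2]{FJ5}.

\begin{lemma}
$I_{a,b}$ is the sum, with signs, of the monomials of the networks for $(a,b)$.
\end{lemma}

\begin{proof}
A non-zero term of the minor comes from a bijection $\pi$ from its column set to its row set such that, for each $j$, either $\pi(j)=j$ or $\ell_{\pi(j),j}$ is a line. Each fixed point contributes $\lambda$. The lines form $s$ disjoint paths from $C_a$ to $C_b$, and every such set of paths arises from exactly one $\pi$. A path meets $C_l$ at most once, so for $a<l<b$ there are at least $\max(c_l-s,0)$ fixed points in $C_l$. The term has degree $N$ in $\lambda$ exactly when equality holds for all these $l$.
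\end{proof}

For $l\in[a,b]$, the \emph{front} $Z_l$ of a network is the set of the last entries reached by its $s$ paths within $C_a\cup\cdots\cup C_l$. Thus $Z_a=C_a$ and $Z_b=C_b$. One passes from $Z_{l-1}$ to $Z_l$ by replacing $\min(s,c_l)$ members with the entries of $C_l$ to which the network joins them.

\section{The Tableaux}\label{3}

\subsection{Echelon Tableaux}\label{3.1}

\textbf{Definition.} An \emph{echelon tableau} is a sequence of columns $\A=(A_1,\ldots,A_k)$ built as follows, starting from the empty column $A_0$. At step $r$, delete at most $c_r$ entries from $A_{r-1}$, close up the gaps, and place $C_r$ on top to obtain $A_r$.

The deleted entries are said to be \emph{stopped} at step $r$, and the other entries of $A_{r-1}$ are the \emph{survivors}. Both are counted from the top. Each $A_r$ is decreasing for $\prec$ from top to bottom. Since $|A_r|\geq|A_{r-1}|$, we have $|A_r|\geq c_l$ for all $l\leq r$.

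A survivor with $m$ stopped entries above it moves down by $d=c_r-m\geq0$ rows. We call $d$ its \emph{drop}. In particular no entry ever rises.

\subsection{Crossings}\label{3.2}

A survivor $i$ which passes from row $t$ to row $t+d$ at step $r$ is said to cross the \emph{levels} $s\in[t,t+d[$. Each such triple $(i,r,s)$ is a \emph{crossing}. The number $\cro\A$ of crossings is the sum of all the drops.

\begin{lemma}
Suppose that $|A_{r-1}|\geq s$ and that $\nu$ entries cross level $s$ at step $r$. Then exactly $\min(s,c_r)-\nu$ entries of $A_{r-1}^{\leq s}$ are stopped at step $r$.
\end{lemma}

\begin{proof}
Let $\sigma\leq c_r$ be the number stopped. The other $s-\sigma$ entries land in the rows $]c_r,c_r+s-\sigma]$. The number of these rows below row $s$ is $s-\sigma$ if $c_r\geq s$, and $c_r-\sigma$ otherwise.
\end{proof}

\subsection{Labelled Lines}\label{3.3}

At step $r$ we label the following lines, all ending in $C_r$.
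\begin{itemize}
\item The $m$-th stopped entry is joined to the $m$-th entry of $C_r$, with label $1$.
\item A survivor with drop $d$ is joined to each of the lowest $d$ entries of $C_r$ with label $\ast$, and to each of the other entries of $C_r$ with label $\bullet$.
\end{itemize}
Thus the line from a survivor to the $m$-th entry of $C_r$ has label $\bullet$ if the $m$-th stopped entry exists and lies above that survivor. Otherwise it has label $\ast$.

Let $e=e_\A$ be the sum of the root vectors with label $1$. Let $V=V_\A$ and $W=W_\A$ be the spans of those with label $\ast$ and $\bullet$ respectively. Note that $\dim V=\cro\A$.

\subsection{Component Tableaux}\label{3.4}

A pair $(a,b)$ of height $s$ \emph{encloses} the crossings $(i,r,s)$ with $r\in\,]a,b]$. For pairs of the same height these intervals are disjoint, so a crossing is enclosed by at most one pair.

\textbf{Definition.} An echelon tableau is a \emph{component tableau} if every crossing is enclosed by a pair and every pair encloses exactly one crossing.

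The following is immediate.

\medskip
$(*)$. If every pair encloses a crossing of $\A$, then $\cro\A\geq\mathbf g$, with equality if and only if $\A$ is a component tableau.

\begin{lemma}
In a component tableau, only the first survivor at a given step can have drop greater than one.
\end{lemma}

\begin{proof}
Suppose another survivor has drop at least two and lands in row $t$. It crosses level $t-2$. The preceding survivor starts higher and lands in row $t-1$, so it crosses level $t-2$ as well. One pair would enclose both crossings.
\end{proof}

\subsection{Agreement with the Original Definition}\label{3.5}

Drops decrease weakly down a column. Hence Lemmas \ref{3.2} and \ref{3.4} leave two possibilities for step $r$ of a component tableau.

Either nothing drops, and $A_{r-1}^{\leq c_r}$ is stopped. Or there are $p\leq c_r\leq q$ such that the entry in row $p$ passes to row $c_r+1$ and those in the rows $]c_r,q]$ drop by one. In that case the remaining entries of $A_{r-1}^{\leq q+1}$ are stopped. In both cases all lower entries move horizontally.

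These steps, with their labels $1$ and $\ast$, are the ones described in \cite[3.2.5, 3.2.6, Figure 1]{FJ5} and \cite[3.2.3]{FJ6}, where $A_r$ is written $C_r(\infty)$. There the tableau is filled row by row. An entry may pass from row $t$ to row $t+d$ by using up surrounding pairs of the heights $[t,t+d[$, and each pair is used exactly once. This is the condition of \ref{3.4}. Conversely, a tableau satisfying \ref{3.4} is produced by that procedure on choosing, in each row, the descents which land there. So the two definitions give the same tableaux.

\medskip
\textbf{Example 1.} The composition $(2,1,1,2)$ has the pairs $(2,3)$ and $(1,4)$. Its component tableaux are
\[
\begin{matrix}1&3&4&5\\2&2&3&6\\ & & &3\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}1&3&4&5\\2&2&3&6\\ & &2&2\end{matrix}\ .
\]
In the first, $e=x_{1,3}+x_{2,4}+x_{4,5}$ and $V=\langle x_{3,4},x_{3,6}\rangle$. In the second, $e=x_{1,3}+x_{3,6}+x_{4,5}$ and $V=\langle x_{3,4},x_{2,4}\rangle$.

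\section{The Excluded Roots}\label{4}

Throughout this section $\A$ is a component tableau.

\subsection{Falling Entries}\label{4.1}

Call an entry $i$ \emph{falling} if it has a positive drop at some step. Let $i$ lie in row $f$ of $C_h$, and let $r_1>h$ be the first such step. Then $(i,r_1,f)$ is a crossing, enclosed by some pair $(h_0,h')$ of height $f$.

For $l\in\,]h,r_1[$ the entry $i$ lies in row $f$ of $A_l$ below $C_l$, so $c_l<f$. Hence $h_0\leq h<h'$, and $C_{h_0}$ is the last column of height $f$ among $C_1,\ldots,C_h$. As the pair encloses only one crossing, we obtain

\medskip
$(*)$. Level $f$ is not crossed at any step in $]h_0,h]$.

\medskip
Let $h_0<h_1<\cdots<h_p=h$ index the columns of height $\geq f$ in $[h_0,h]$, where possibly $p=0$. Let $i_q$ be the entry in row $f$ of $C_{h_q}$, so that $i_p=i$.

\subsection{The Space $\mathfrak u$}\label{4.2}

\textbf{Definition.} $\mathfrak u=\mathfrak u_\A$ is the set of $x\in\mathfrak m$ which satisfy, for every falling entry $i$,
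\begin{itemize}
\item[(P)] $xv_j\in U_i$ whenever $\ell_{i,j}$ has label $\ast$;
\item[(S)] $xv_j\in U_{i_{q-1}}$ whenever $q\in[1,p]$ and $j\in C_{h_q}^{>f}$.
\end{itemize}
It is spanned by root vectors. The other root vectors of $\mathfrak m$ are called \emph{excluded}.

This is the space $\mathfrak u^{\mathcal C}$ of \cite[4.1.3--4.1.5]{FJ5}. There, for each descent of $i$, the ends of the resulting lines with label $\ast$ are moved directly below $i$ in $\mathscr T$, and each $C_{h_q}^{>f}$ is moved directly below $i_{q-1}$. The new tableau is read up the columns from left to right, and $x_{i',j}\in\mathfrak m$ is excluded if $i'$ is read after $j$. Since entries only move left, this can happen only if $j$ was moved. If $j$ was moved below $i''$, it happens exactly when $i'\succeq i''$. Thus (P) and (S) give the primary and secondary excluded roots of \cite{FJ5}.

\subsection{First Properties}\label{4.3}

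The next lemma gives Theorem \ref{1.4}(i).

\begin{lemma}
\leavevmode
\begin{itemize}
\item[(i)] $\mathfrak u$ is a subalgebra of $\mathfrak m$, and $\overline{B.\mathfrak u}=\overline{P.\mathfrak u}$.
\item[(ii)] Root vectors with label $\ast$ are excluded. Those with label $1$ or $\bullet$ are not, so $e+W\subset\mathfrak u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Conditions (P) and (S) are a collection of inclusions $xM\subset U_{i'}$, where $M$ is spanned by the $v_j$ for $j$ in a bottom segment of a column of $\mathscr T$. Since $\mathfrak m$ preserves every $U_{i'}$, the matrix product $\mathfrak m\mathfrak u$ lies in $\mathfrak u$. So $\mathfrak u$ is a subalgebra. The group $L^-$ of lower triangular matrices in the block diagonal Levi factor of $P$ preserves every such $M$ and every $U_{i'}$, and so normalises $\mathfrak u$. Finally $BL^-$ is dense in $P$.

(ii). The first assertion follows from (P), since $v_i\notin U_i$. Now let $\ell_{i',j}$ have label $1$ or $\bullet$, with $j$ the $m$-th entry of $C_r$. Then $i'$ lies at or below the $m$-th stopped entry of $A_{r-1}$.

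If $\ell_{i,j}$ has label $\ast$, then $i$ lies above that stopped entry. So $i'\prec i$, as (P) requires.

For (S), suppose that $r=h_q$ and $m>f$. Then $i'\in A_{r-1}^{>f}$. At the steps in $]h_{q-1},h_q[$ the columns placed on top have height $<f$, and by \ref{4.1}$(*)$ nothing crosses level $f$. Hence $i'$ already lies in $A_{h_{q-1}}^{>f}$, that is below $i_{q-1}$. So $i'\prec i_{q-1}$.
\end{proof}

\subsection{Vanishing}\label{4.4}

\begin{prop}
Every $I_{a,b}$ vanishes on $\mathfrak u$. Hence $\overline{B.\mathfrak u}\subset\mathscr N$.
\end{prop}

\begin{proof}
Let $(i,r,s)$ be the crossing enclosed by $(a,b)$, and use the notation of \ref{4.1} for $i$. For $l\in[h,r]$ let $t_l$ be the row of $i$ in $A_l$. Then
\[
f=t_h\leq\cdots\leq t_{r-1}\leq s<t_r,\qquad\text{and}\qquad c_l<t_l\ \text{ for } l>h.
\]
It follows that $a\leq h$, since otherwise $s=c_a<t_a\leq s$.

Suppose the monomial of some network is non-zero at $x\in\mathfrak u$. We shall use two remarks. The network passes through every entry of a column of height $\leq s$ in $[a,b]$. Also, entries increase for $\prec$ along a path.

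\smallskip
\emph{Step 1. The network passes through all of $C_h^{\leq f}$.}

We prove this for $C_{h_q}^{\leq f}$ by induction over the $h_q\geq a$. The first such index is $h_0$ if $h_0\geq a$, and is $a$ otherwise. In both cases its column has height $\leq s$, which starts the induction.

Suppose that $f$ of the paths pass through $C_{h_{q-1}}^{\leq f}$. From there on their entries are $\succeq i_{q-1}$, so by (S) they avoid $C_{h_q}^{>f}$. The network therefore meets $C_{h_q}^{>f}$ in at most $\min(s-f,c_{h_q}-f)$ entries. It meets $C_{h_q}$ in $\min(s,c_{h_q})$ entries, so it contains $C_{h_q}^{\leq f}$.

\smallskip
For $l\in\,]h,r]$ let $J_l$ consist of the lowest $t_l-t_{l-1}$ entries of $C_l$. These are joined to $i$ with label $\ast$. By (P), a path can enter $J_l$ only from a member of $Z_{l-1}$ which is $\prec i$.

\smallskip
\emph{Step 2. For $l\in[h,r[$, at least $t_l$ members of $Z_l$ are $\succeq i$.}

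For $l=h$ this is Step 1. For $l\in\,]h,r[$ we have $c_l<t_l\leq s$, so the network contains $J_l$. The paths through $J_l$ raise the count by $t_l-t_{l-1}$.

\smallskip
By Step 2 at most $s-t_{r-1}$ paths enter $J_r$. So the number of entries of $C_r$ in the network is at most
\[
(c_r-|J_r|)+(s-t_{r-1})=c_r+s-t_r .
\]
As $t_r$ exceeds both $s$ and $c_r$, this is less than $\min(s,c_r)$, a contradiction. Thus $I_{a,b}(x)=0$ by Lemma \ref{2.4}. The last assertion follows from semi-invariance.
\end{proof}

\textbf{Example 2.} In Example 1 the first tableau excludes $x_{3,4},x_{3,6},x_{4,6}$, and the second excludes $x_{1,4},x_{2,4},x_{3,4}$. Here $I_{2,3}=x^*_{3,4}$. Modulo $x^*_{3,4}$, the invariant $I_{1,4}$ is a product of two $2\times2$ minors, and each tableau kills one of them.

\section{Weierstrass Sections}\label{5}

\subsection{Forced Steps}\label{5.1}

Let $\A$ be any echelon tableau and $(a,b)$ a pair of height $s$. Note that $A_a^{\leq s}=C_a$ and $A_b^{\leq s}=C_b$.

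Suppose that level $s$ is not crossed at step $l\in\,]a,b]$. By Lemma \ref{3.2}, the first $\min(s,c_l)$ stopped entries lie in $A_{l-1}^{\leq s}$, and its other entries survive into $A_l^{\leq s}$. So the lines with label $1$ ending in $C_l^{\leq s}$ carry the front $A_{l-1}^{\leq s}$ to the front $A_l^{\leq s}$. We call this the \emph{standard move}.

\begin{lemma}
Consider a network all of whose lines are labelled, with $Z_{l-1}=A_{l-1}^{\leq s}$ for some $l\in\,]a,b]$. Each member of $Z_{l-1}$ stopped at step $l$ is continued by its line with label $1$. If level $s$ is not crossed at step $l$, the network makes the standard move there.
\end{lemma}

\begin{proof}
Each member of $Z_{l-1}$ must be continued by a line ending in $C_l$ or later. For an entry stopped at step $l$, the only such labelled line is the one with label $1$. If level $s$ is not crossed, these lines already account for $\min(s,c_l)$ entries of $C_l$, so no other path enters $C_l$.
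\end{proof}

\begin{cor}
If $(a,b)$ encloses no crossing of $\A$, then $I_{a,b}=\pm1$ on $e+W$.
\end{cor}

\begin{proof}
Only networks of labelled lines contribute. The standard moves form such a network, all of whose lines have label $1$. By the lemma there is no other.
\end{proof}

\subsection{The Section of a Component Tableau}\label{5.2}

\begin{thm}
Let $\A$ be a component tableau and let $(a,b)$ enclose the crossing $(i,r,s)$. Let $j$ be the $m$-th entry of $C_r$, where $m=\min(s,c_r)$. Then $\ell_{i,j}$ has label $\ast$ and $I_{a,b}=\pm x^*_{i,j}$ on $e+V$. Moreover $e+V$ is a Weierstrass section.
\end{thm}

\begin{proof}
By Lemma \ref{3.2}, the set $A_{r-1}^{\leq s}$ consists of $m-1$ stopped entries, the entry $i$, and survivors which land in $A_r^{\leq s}$. In particular $\ell_{i,j}$ has label $\ast$. This line and the lines with label $1$ from those stopped entries carry the front $A_{r-1}^{\leq s}$ to $A_r^{\leq s}$. With standard moves at all other steps, we obtain a network whose monomial equals $x^*_{i,j}$ on $e+V$.

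Take any network whose lines have label $1$ or $\ast$. We show that it is this one. By Lemma \ref{5.1} it makes standard moves before step $r$, so $Z_{r-1}=A_{r-1}^{\leq s}$.

Next, $Z_l=A_l^{\leq s}$ for $l\in[r,b]$, by descending induction from $l=b$. Indeed, assume this for some $l>r$. By \ref{3.3}, a line with label $1$ or $\ast$ ending at the $m'$-th entry of $C_l^{\leq s}$ starts at or above the $m'$-th stopped entry. It therefore starts in $A_{l-1}^{\leq s}$, since level $s$ is not crossed at step $l$. The members of $Z_l$ outside $C_l$ also lie in $A_{l-1}^{\leq s}$, since no entry rises. So $Z_{l-1}\subset A_{l-1}^{\leq s}$, and both sets have $s$ elements.

By Lemma \ref{5.1} the moves after step $r$ are therefore standard, and at step $r$ the $m-1$ stopped entries are joined to the first $m-1$ entries of $C_r$. Since $i\in Z_{r-1}\setminus Z_r$, it is joined to the remaining entry of $Z_r\cap C_r$, which is $j$. This proves uniqueness, and so $I_{a,b}=\pm x^*_{i,j}$ on $e+V$.

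Finally, distinct crossings give distinct lines $\ell_{i,j}$. For the line determines $i$ and $r$. If $i$ crosses more than one level at step $r$, then by Lemma \ref{3.4} it lands in row $c_r+1$. In that case $s\leq c_r$, so $j$ determines $s=m$. As $\dim V=\cro\A=\mathbf g$, the generators of $\mathscr I$ restrict, up to sign, to a system of co-ordinates on $e+V$.
\end{proof}

\section{Components}\label{6}

\subsection{The Tableau of a Matrix}\label{6.1}

Let $x\in\mathfrak m$. By induction on $r$ we construct the column $A_r$ of an echelon tableau, and vectors $w_j$ for $j\in C_r$, with the following property.

\medskip
$(*)$. The $w_j$ with $j\in C_1\cup\cdots\cup C_r$ form a basis of $F_r$. In this basis the matrix of $x|_{F_r}$ has coefficient $1$ on the lines with label $1$, and coefficient $0$ everywhere else except possibly on the lines with label $\bullet$.

\medskip
Assume this done up to $r-1$. The non-zero vectors among the $xw_j$ obtained so far have distinct leading terms for $\prec$, namely the $w_i$ with $i$ already stopped. Hence the $w_i$ with $i\in A_{r-1}$ give a basis of $F_{r-1}/xF_{r-1}$.

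Let $y$ be the matrix of the map $M_r\to F_{r-1}/xF_{r-1}$ induced by $x$, in this basis and the standard basis of $M_r$. Its rows are indexed by $A_{r-1}$, from top to bottom. Call a row a \emph{pivot row} if it is not in the span of the rows above it. There are at most $c_r$ pivot rows. Stop the entries which index them. This defines $A_r$.

Now bring $y$ to reduced column echelon form, by a change of basis of $M_r$. The $m$-th column then has $1$ in the $m$-th pivot row, and has $0$ above that row and in the other pivot rows. Any remaining columns are zero. Index the new basis by $C_r$, in order. Subtract from each of its vectors an element of $F_{r-1}$, so that its image under $x$ lies in the span of the $w_i$ with $i\in A_{r-1}$. The resulting vectors $w_j$ satisfy $(*)$, by \ref{3.3}.

We fix one routine for this linear algebra, using only field operations and tests for zero. Then the data up to step $r$ depend only on $x|_{F_r}$, and each $x\in\mathfrak m$ receives exactly one echelon tableau. Let $X_\A$ be the set of $x$ which receive $\A$. The $X_\A$ are constructible and form a finite partition of $\mathfrak m$.

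\subsection{Normal Form and Dimension}\label{6.2}

\begin{prop}
For every echelon tableau $\A$,
\begin{itemize}
\item[(i)] $X_\A\subset P.(e_\A+W_\A)$;
\item[(ii)] $X_\A$ is non-empty, of dimension $\dim\mathfrak m-\cro\A$.
\end{itemize}
\end{prop}

\begin{proof}
(i). The map $v_j\mapsto w_j$ preserves every $F_r$, so it is a scalar multiple of an element of $P$. Apply \ref{6.1}$(*)$.

(ii). Let $X_r$ be the constructible set of restrictions $x|_{F_r}$ which produce $A_1,\ldots,A_r$. Fix $x|_{F_{r-1}}\in X_{r-1}$. Its extensions to $F_r$ are given by $\Hom(M_r,F_{r-1})$, and passing to $y$ is a surjective linear map onto the space of $|A_{r-1}|\times c_r$ matrices. An extension lies in $X_r$ exactly when $y$ has the prescribed pivot rows.

Choose the rows of $y$ from the top. A row with $m$ pivot rows above it must lie outside a given $m$-dimensional subspace of $\mathbb C^{c_r}$ if its entry is stopped, and inside that subspace if its entry survives. The first condition is open and non-empty, as $m<c_r$ in that case. The second has codimension $c_r-m$, which is the drop of the survivor.

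So every fibre of $X_r\to X_{r-1}$ is non-empty, and its codimension in $\Hom(M_r,F_{r-1})$ is the sum of the drops at step $r$. Summing over $r$ gives (ii).
\end{proof}

\subsection{The Component Map}\label{6.3}

Set $D=\dim\mathfrak m-\mathbf g$. For a component tableau $\A$ set $\mathscr C_\A=\overline{B.\mathfrak u_\A}$.

\begin{lemma}
If $X_\A$ meets $\mathscr N$, then $\dim X_\A\leq D$, with equality only if $\A$ is a component tableau. Every component of $\mathscr N$ has dimension $D$.
\end{lemma}

\begin{proof}
Since $\mathscr N$ is $P$ stable, it meets $e_\A+W_\A$, by Proposition \ref{6.2}(i). By Corollary \ref{5.1}, every pair then encloses a crossing of $\A$. The first assertion now follows from \ref{3.4}$(*)$ and Proposition \ref{6.2}(ii). It gives $\dim\mathscr N\leq D$. As $\mathscr N$ is defined by $\mathbf g$ equations, Krull's theorem shows that each component has dimension at least $D$.
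\end{proof}

\begin{thm}
Let $\A$ be a component tableau. Then $\mathscr C_\A$ is a component of $\mathscr N$ of dimension $D$, and $X_\A$ is dense in it.
\end{thm}

\begin{proof}
Proposition \ref{6.2}(i), Lemma \ref{4.3} and Proposition \ref{4.4} give
\[
X_\A\subset P.(e_\A+W_\A)\subset\overline{P.\mathfrak u_\A}=\mathscr C_\A\subset\mathscr N .
\]
Both ends have dimension $D$, and $\mathscr C_\A$ is closed and irreducible.
\end{proof}

\section{Bijectivity of the Component Map}\label{7}

\subsection{Injectivity}\label{7.1}

\begin{thm}
If $\A,\A'$ are component tableaux with $\mathscr C_\A=\mathscr C_{\A'}$, then $\A=\A'$.
\end{thm}

\begin{proof}
The sets $X_\A$ and $X_{\A'}$ are constructible and dense in the same irreducible variety, so they meet. But a matrix has only one tableau.
\end{proof}

\subsection{Surjectivity}\label{7.2}

\begin{thm}
Every component of $\mathscr N$ equals $\mathscr C_\A$ for some component tableau $\A$.
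\end{thm}

\begin{proof}
A component has dimension $D$, so it meets some $X_\A$ in a dense subset of dimension $D$. By Lemma \ref{6.3}, $\A$ is a component tableau. The component then lies in $\mathscr C_\A$, and so equals it.
\end{proof}

This completes the proof of Theorem \ref{1.4}.

\subsection{The Ideal of the Nilfibre}\label{7.3}

That the components occur with multiplicity one is remarked in \cite[Sect.~1]{F}. The results above give this in the following form.

\begin{cor}
The $I_{a,b}$ generate a radical ideal of $\mathbb C[\mathfrak m]$. Thus $\mathscr N$ is a reduced complete intersection.
\end{cor}

\begin{proof}
The ideal has $\mathbf g$ generators and codimension $\mathbf g$, so it has no embedded primes, by the unmixedness theorem \cite[Cor.~18.14]{E}. By Theorem \ref{5.2}, the differentials of the generators are independent at $e_\A\in\mathscr C_\A$. By Theorem \ref{7.2}, the scheme they define is therefore generically reduced along every component. Hence it is reduced.
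\end{proof}

\subsection{Orbital Varieties}\label{7.4}

For completeness we recall from \cite[8.2]{FJ5} that a component of $\mathscr N$ is only sometimes an orbital variety closure. An orbital variety is a component of the intersection of a nilpotent orbit $\mathscr O$ with the strictly upper triangular matrices. It has dimension $\frac12\dim\mathscr O$ \cite{S2}.

\medskip
\textbf{Example 3.} For the composition $(1,1)$ one has $\mathscr N=\{0\}$, which is an orbital variety. For $(2,1,1,1,2)$, take the component tableau with columns
\[
(1,2),\quad(3,2),\quad(4,3),\quad(5,4),\quad(6,7,4).
\]
Then $\dim\mathscr C=19-3=16$. The element $e=x_{1,3}+x_{3,5}+x_{5,6}+x_{2,4}$ of $\mathscr C$ has Jordan type $(4,2,1)$, so $\dim G.e=34$. Hence $\mathscr C$ does not lie in the closure of an orbit of dimension $32$, and is not an orbital variety closure.

\section{Index of Notation and Terms}\label{8}

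\noindent
\ref{1.1}. $\mathfrak m,\ \mathscr I,\ \mathscr N$.\\
\ref{2.1}, \ref{2.2}. $\mathscr T,\ C_r,\ c_r,\ C^{\leq s},\ C^{>s},\ M_r,\ F_r,\ \ell_{i,j},\ \prec,\ U_i$.\\
\ref{2.3}, \ref{2.4}. Pair, $\mathbf g$, $I_{a,b}$, network, front $Z_l$.\\
\ref{3.1}, \ref{3.2}. Echelon tableau $\A$, stopped entry, survivor, drop, crossing, $\cro\A$.\\
\ref{3.3}, \ref{3.4}. $e,\ V,\ W$, enclosed crossing, component tableau.\\
\ref{4.1}, \ref{4.2}. Falling entry, $h_q,\ i_q,\ \mathfrak u$, excluded root vector.\\
\ref{5.1}. Standard move.\\
\ref{6.1}, \ref{6.3}. Pivot row, $X_\A,\ D,\ \mathscr C_\A$.

\end{document}
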